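\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,color,amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\partname}{Chapter}
\renewcommand{\thepart}{\Roman{part}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent{\color{blue}\textsc{#1.}}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Compactness for pointed metric measure spaces]
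{A short proof of Gromov's compactness theorem for pointed metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness theorem of Pasqualetto and Schultz
for weak pointed measured Gromov--Hausdorff convergence. The spaces may be
unbounded and of infinite mass. The proof approximates the projection onto
the ultralimit by step maps and applies dominated convergence. It needs
neither Prokhorov's theorem nor a distance between spaces, and it shows at
the same time that the limit is the support of the ultralimit. We also
recover the consistency of ultralimits with pointed measured
Gromov--Hausdorff limits and the equivalence with pointed measured Gromov
convergence.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

A uniformly totally bounded sequence of metric spaces has a
Gromov--Hausdorff convergent subsequence \cite{Gromov81}, and one way to
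find the limit is to take an ultralimit. In \cite{PS}, Pasqualetto and
Schultz established the counterpart of this fact for pointed metric measure
spaces. There the balls are required to be uniformly totally bounded only
after sets of small measure have been removed, and the convergence is
the weak pointed measured Gromov--Hausdorff (wpmGH) one.

In this note we prove their theorem, in the same generality, by a shorter
argument. The complete proof, including the construction of the ultralimit
measure, is contained in Sections \ref{s:UL} and \ref{s:cpt}. The measure
theory it relies on is Carath\'eodory's extension theorem, the
Borel--Cantelli lemma and dominated convergence.

\section{General overview}

\subsection{Compactness criteria}
For spaces of unit mass, precompactness in Gromov's box distance
\cite{Gromov07} is characterised in \cite[Lemma 4.28]{Shioya}, and
precompactness in the Gromov-weak topology in \cite{GPW}. The pointed
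version is \cite[Corollary 3.22]{GMS}; see also \cite{Bate} for a related
distance. Recently, Cakovi\'c, Pasqualetto and Schultz
\cite[Theorem 4.5]{CPS} gave a simple proof of the criterion for unit mass,
after realising the spaces as a complete quotient of the Wasserstein space
over the Urysohn space. These approaches first set up a complete distance
between spaces. To reach wpmGH convergence, they must moreover be combined
with a comparison between the two notions of convergence.

The proof in \cite{PS} deals with wpmGH convergence directly, in four stages.
\begin{itemize}
\item[1)] The ultralimit measure \(\mm_\omega\) is shown to be concentrated
on its support.
\item[2)] Piecewise constant approximations \(\psi_i\) are built from finite
nets in this support.
\item[3)] A Prokhorov theorem for ultralimits, proved for this purpose,
yields some limit of the measures \((\psi_i)_*\mm_i\).
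\item[4)] That limit is identified with \(\mm_\omega\) by means of rough
inverses, inner regularity and continuity sets.
\end{itemize}

\subsection{About Loeb measures}
The measure \(\mm_\omega\) is the image of a Loeb measure \cite{Loeb75}.
This construction was brought to metric measure spaces by Elek \cite{Elek},
see also \cite{CKT}, and has since been used by Warren \cite{Warren}.
We follow Loeb's original route to it, through Carath\'eodory's theorem.
On a fixed space, the idea of obtaining weak limits as images of Loeb
measures is due to Anderson and Rashid \cite{AR} and to Loeb \cite{Loeb79}.
Approximation by internal step functions is likewise a standard device;
compare \cite[Proposition 4.1]{Elek}.

\section{Statement of results}

\subsection{The compactness theorem}
A sequence of pointed Polish metric measure spaces \((X_i,d_i,\mm_i,p_i)\)
is \textbf{uniformly boundedly finite} if
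\begin{equation}\label{B}\tag{B}
\sup_{i}\mm_i\big(B(p_i,R)\big)<\infty\quad\text{for every }R>0.
\end{equation}
It is \textbf{boundedly measure-theoretically totally bounded} if for all
\(R,r,\eps>0\) one can find \(M\in\N\) and points
\(x_i^1,\dots,x_i^M\in X_i\) with
\begin{equation}\label{T}\tag{T}
\sup_{i}\mm_i\Big(\bar B(p_i,R)\setminus\bigcup_{n=1}^M B(x_i^n,r)\Big)\le\eps.
\end{equation}
Given a non-principal ultrafilter \(\omega\), we write
\(({\rm B}_\omega)\) and \(({\rm T}_\omega)\) for the weaker conditions in
which \(\sup_i\) is replaced by \(\lim_{i\to\omega}\).

The main result is Theorem \ref{thm:cpt}, which is \cite[Theorem 11.4]{PS}:
\emph{a sequence is wpmGH-precompact if and only if it satisfies \eqref{B}
and \eqref{T}}. It follows from Theorem \ref{thm:UL}, which is
\cite[Theorem 11.1]{PS}: \emph{under \(({\rm B}_\omega)\) and
\(({\rm T}_\omega)\), the sequence converges along \(\omega\) to the support
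of its ultralimit}.

We keep the piecewise constant maps of \cite{PS}, but we start from the
cells in \(X_i\) that \eqref{T} provides, rather than from nets in the
limit. The ultraproducts of these cells define step maps, which converge
almost everywhere to the projection onto the ultralimit. This gives stage 1)
at once. It also shows that the images of the Loeb measure under the step
maps converge to \(\mm_\omega\), and these images differ from
\((\psi_i)_*\mm_i\) only by small changes in finitely many weights.
Stages 3) and 4) are therefore not needed.

\subsection{Comparison with other limits}
The last two sections are not used in the proof of compactness.
Theorem \ref{thm:id} identifies every wpmGH limit, and hence every pointed
measured Gromov--Hausdorff limit, with the ultralimit
\cite[Theorem 9.4 and Corollary 11.3]{PS}. Its proof just compares the
measures of finite unions of balls. Theorem \ref{thm:pmG} is the equivalence
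with pointed measured Gromov convergence \cite[Theorem 12.2]{PS}.

\part{Preliminaries}

\section{Spaces and their convergence}

A \emph{space} is a quadruple \(\X=(X,d,\mm,p)\), where \((X,d)\) is a
complete separable metric space, \(\mm\) is a Borel measure which is finite
on bounded sets, and \(p\in X\). We allow \(\mm=0\) and
\(p\notin\spt\mm\). Sequences of spaces are written
\(\X_i=(X_i,d_i,\mm_i,p_i)\), with \(i\in\N=\{1,2,\dots\}\). Open and closed
balls are denoted by \(B\) and \(\bar B\), and
\(A^r\coloneqq\{\dist(\cdot,A)<r\}\).

We write \(\nu_i\rightharpoonup\nu\) if \(\int f\,\d\nu_i\to\int f\,\d\nu\)
for all \(f\) in \(C_{bbs}\), the class of bounded continuous functions with
bounded support. If \(\nu\) is finite on bounded sets, then testing with
\((1-j\dist(\cdot,C))^+\) and letting \(j\to\infty\) gives
\begin{equation}\label{eq:usc}
\limsup_{i\to\infty}\nu_i(C)\le\nu(C)\quad\text{for every closed bounded set }C.
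\end{equation}

In an arbitrary metric space, the \emph{ball \(\sigma\)-algebra} is the one
generated by the open balls. A closed set \(C\) with a dense sequence
\((c_n)\) equals \(\bigcap_j\bigcup_nB(c_n,1/j)\). Hence the ball
\(\sigma\)-algebra contains all Borel subsets of closed separable sets.
The \emph{support} of a measure on this \(\sigma\)-algebra is the closed set
of those points which are not the centre of any null open ball.

\begin{definition}[{\cite[Section 10]{PS}}]\label{def:wpmGH}
Let \(0<\eps<R\). A \emph{weak \((R,\eps)\)-approximation} from \(\X_i\) to
\(\X\) is a Borel map \(\psi\colon B(p_i,R)\to X\) with \(\psi(p_i)=p\), for
which some Borel set \(\tilde X_i\) with
\(p_i\in\tilde X_i\subset B(p_i,R)\) satisfies
\begin{itemize}
\item[\rm a)] \(|d(\psi(x),\psi(x'))-d_i(x,x')|\le\eps\) for all
\(x,x'\in\tilde X_i\),
\item[\rm b)] \(\mm_i\big(B(p_i,R)\setminus\tilde X_i\big)\le\eps\),
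\item[\rm c)] \(\mm\big(B(p,R-\eps)\setminus\psi(\tilde X_i)^\eps\big)\le\eps\).
\end{itemize}
We say that \(\X_i\to\X\) in the \emph{wpmGH sense} if, for all large \(i\),
there are weak \((R_i,\eps_i)\)-approximations \(\psi_i\) with
\(R_i\nearrow\infty\), \(\eps_i\searrow0\) and
\((\psi_i)_*\mm_i\rightharpoonup\mm\).
\end{definition}

Here \((\psi_i)_*\mm_i\) is the image of the restriction of \(\mm_i\) to the
domain of \(\psi_i\); see also Remark \ref{rmk:conv}. \emph{Pointed measured
Gromov--Hausdorff (pmGH) convergence} is the special case in which the sets
measured in b) and c) are empty.

We fix a non-principal ultrafilter \(\omega\) on \(\N\). A property holds for
\emph{\(\omega\)-a.e.\ \(i\)} if the set of indices having it belongs to
\(\omega\). By wpmGH convergence \emph{along \(\omega\)} we mean that the maps
\(\psi_i\) are given for \(\omega\)-a.e.\ \(i\), and that the limits
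\(R_i\to\infty\), \(\eps_i\to0\) and
\(\int f\circ\psi_i\,\d\mm_i\to\int f\,\d\mm\), for \(f\in C_{bbs}(X)\), hold
along \(\omega\).

Given \(S_1,S_2,\ldots\in\omega\), put
\(k(i)\coloneqq\max\{k\le i:i\in S_k\}\) for \(i\in S_1\). Since
\(k(i)\ge k\) whenever \(k\le i\in S_1\cap S_k\), we have
\begin{equation}\label{eq:diag}
i\in S_{k(i)}\quad\text{and}\quad\lim_{i\to\omega}k(i)=\infty.
\end{equation}

\part{Ultralimits and compactness}

\section{Construction of the ultralimit}\label{s:UL}

The material of this section is classical. Let \((\X_i)\) be a sequence of
spaces, and let \(O\) be the set of all \(\xi\in\prod_iX_i\) with
\(\lim_{i\to\omega}d_i(\xi_i,p_i)<\infty\). The \emph{ultralimit}
\((X_\omega,d_\omega)\) is the metric quotient of \(O\) under the
pseudodistance \(\lim_{i\to\omega}d_i(\xi_i,\eta_i)\). We call
\(\pi\colon O\to X_\omega\) the projection and set
\(p_\omega\coloneqq\pi((p_i))\).

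Borel sets \(A_i\subset X_i\) determine the \emph{internal set}
\[
[A_i]\coloneqq\Big\{\xi\in\prod\nolimits_iX_i\;\Big|\;
\xi_i\in A_i\text{ for }\omega\text{-a.e.\ }i\Big\}.
\]
The operation \([\,\cdot\,]\) commutes with finite unions and complements,
and \([A_i]\) is empty exactly when \(A_i\) is empty for
\(\omega\)-a.e.\ \(i\). So the internal sets form an algebra, on which
\[
\mu([A_i])\coloneqq\lim_{i\to\omega}\mm_i(A_i)\in[0,\infty]
\]
is well defined and finitely additive.

\begin{lemma}\label{lem:loeb}
The function \(\mu\) extends to a measure on the \(\sigma\)-algebra generated
by the internal sets. Moreover, \(X_\omega\) is complete.
\end{lemma}
\begin{proof}
Any decreasing sequence of non-empty internal sets \([A_i^k]\) has a common
point. Indeed, apply \eqref{eq:diag} to
\(S_k\coloneqq\{i:A_i^1\cap\dots\cap A_i^k\ne\emptyset\}\) and choose
\(\xi_i\in A_i^1\cap\dots\cap A_i^{k(i)}\) for \(i\in S_1\).

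Consequently, if an internal set is a countable disjoint union of internal
sets, then only finitely many of them are non-empty. Thus \(\mu\) is
countably additive on the algebra, and Carath\'eodory's theorem extends it.
Finally, if \(d_\omega(\pi(\xi^k),\pi(\xi^{k+1}))<2^{-k}\) for all \(k\),
then the sets \([B(\xi_i^k,2^{1-k})]\) decrease, and
\(\pi(\xi^k)\to\pi(\xi)\) for any common point \(\xi\).
\end{proof}

For \(\xi\in O\) and \(0<r<s\) we have
\begin{equation}\label{eq:balls}
\pi^{-1}\big(B(\pi(\xi),r)\big)\subset[B(\xi_i,r)]\subset
\pi^{-1}\big(B(\pi(\xi),s)\big).
\end{equation}
Hence the preimage of an open ball is a countable union of internal sets,
and we may define
\[
\mm_\omega\coloneqq\pi_*(\mu|_O)\quad
\text{on the ball \(\sigma\)-algebra of }X_\omega.
\]
The sets \(O_R\coloneqq[B(p_i,R)]\) increase to \(O\), and
\(({\rm B}_\omega)\) says that they have finite measure. In that case
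\(\mm_\omega\) is finite on balls and the extension of \(\mu\) is unique on
\(O\). In particular, \(\mm_\omega\) is the measure defined in \cite{PS}.

\section{Convergence to the ultralimit and compactness}\label{s:cpt}

\begin{theorem}\label{thm:UL}
Let \((\X_i)\) satisfy \(({\rm B}_\omega)\) and \(({\rm T}_\omega)\). Then
\(Y\coloneqq\{p_\omega\}\cup\spt\mm_\omega\) is complete and separable, and
\(\mm_\omega\) is concentrated on it. Moreover, \(\X_i\) converges to
\(\Y\coloneqq(Y,d_\omega,\mm_\omega,p_\omega)\) in the wpmGH sense, both
along \(\omega\) and along a subsequence.
\end{theorem}
\begin{proof}
Put \(r_k\coloneqq4^{-k}\). The objects \(M\), \(A_i^n\), \(A^n\),
\(\xi^n\), \(y^n\) and \(\tilde X_i\) below depend on \(k\in\N\).

\step{Step 1: Cells}
Apply \(({\rm T}_\omega)\) with \(R=k\) and \(r=\eps=r_k/2\). Intersect the
resulting balls with \(B(p_i,k)\), and make them disjoint from each other and
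from \(p_i\). This gives disjoint Borel sets
\[
A_i^0=\{p_i\},\ A_i^1,\ \dots,\ A_i^M\subset B(p_i,k),\qquad\diam A_i^n\le r_k.
\]
We call \(A^n\coloneqq[A_i^n]\) the \emph{cells of level \(k\)}. Discard the
indices \(n\ge1\) with \(\mu(A^n)=0\), relabel the others, and let
\(G_k\coloneqq A^0\cup\dots\cup A^M\). Then
\begin{equation}\label{eq:cells}
\mu(O_k\setminus G_k)<r_k,\qquad\diam\pi(A^n)\le r_k.
\end{equation}
Let \(G\) be the set of points which belong to \(G_k\) for all large \(k\).
Since \(O_k\nearrow O\) and \(\sum_kr_k<\infty\), the Borel--Cantelli lemma
gives \(\mu(O\setminus G)=0\).

For every \(k\), the countably many cells of level at least \(k\) cover
\(G\). By \eqref{eq:cells}, the closure \(C\) of \(\pi(G)\) is therefore
separable. As \(\mm_\omega\) is concentrated on \(C\), we have
\(\spt\mm_\omega\subset C\). By Lindel\"of's lemma, countably many null balls
cover \(C\setminus\spt\mm_\omega\). So \(Y\) is closed, separable and of full
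measure. It is complete by Lemma \ref{lem:loeb}.

\step{Step 2: Step maps on the cells}
Let \(\xi^0\coloneqq(p_i)\). For \(n\ge1\) the cell \(A^n\) has positive
measure, so we can pick \(\xi^n\in A^n\cap\pi^{-1}(Y)\). Put
\(y^n\coloneqq\pi(\xi^n)\), and define \(g_k\colon G_k\to Y\) by
\(g_k\coloneqq y^n\) on \(A^n\). By \eqref{eq:cells},
\begin{equation}\label{eq:step}
d_\omega(g_k,\pi)\le r_k\quad\text{on }G_k.
\end{equation}
Thus \(g_k\to\pi\) on \(G\), that is, \(\mu\)-a.e.\ on \(O\). If
\(f\in C_{bbs}(Y)\) vanishes outside \(B(p_\omega,R)\), then every
\(f\circ g_k\) vanishes outside \(O_{R+1}\), which has finite measure.
Dominated convergence now gives
\begin{equation}\label{eq:dct}
I_k(f)\coloneqq\sum_{n=0}^M\mu(A^n)f(y^n)=\int_{G_k}f\circ g_k\,\d\mu
\ \longrightarrow\ \int_Yf\,\d\mm_\omega\quad\text{as }k\to\infty.
\end{equation}

\step{Step 3: The same maps on \(X_i\)}
Let \(\tilde X_i\coloneqq A_i^0\cup\dots\cup A_i^M\). Let \(S_k\) be the set
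of indices \(i\) such that, for all \(n,m\in\{0,\dots,M\}\),
\begin{gather}
\xi_i^n\in A_i^n,\qquad
\big|d_i(\xi_i^n,\xi_i^m)-d_\omega(y^n,y^m)\big|\le r_k,\label{eq:S1}\\
\mm_i\big(B(p_i,k)\setminus\tilde X_i\big)\le r_k,\qquad
\sum_{n=0}^M\big|\mm_i(A_i^n)-\mu(A^n)\big|\le r_k.\label{eq:S2}
\end{gather}
Each of these finitely many conditions holds for \(\omega\)-a.e.\ \(i\), so
\(S_k\in\omega\). For \(i\in S_k\), define \(\psi_i^k\colon B(p_i,k)\to Y\)
to be \(y^n\) on \(A_i^n\) and \(p_\omega\) elsewhere.

This is a weak \((k,3r_k)\)-approximation. Indeed,
\(\psi_i^k(p_i)=y^0=p_\omega\). Property a) follows from \eqref{eq:S1} and
\(\diam A_i^n\le r_k\), and b) is part of \eqref{eq:S2}. For c), note that
\(\psi_i^k(\tilde X_i)=\{y^0,\dots,y^M\}\). Hence, by \eqref{eq:balls} and
\eqref{eq:step},
\[
\mm_\omega\big(B(p_\omega,k)\setminus\psi_i^k(\tilde X_i)^{3r_k}\big)
\le\mu(O_k\setminus G_k)<r_k.
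\]
Moreover, \eqref{eq:S2} yields
\begin{equation}\label{eq:tv}
\Big|\int f\circ\psi_i^k\,\d\mm_i-I_k(f)\Big|\le2r_k\sup|f|
\quad\text{for every }f\in C_{bbs}(Y).
\end{equation}
Choose \(i_1<i_2<\cdots\) with \(i_k\in S_k\). By \eqref{eq:dct} and
\eqref{eq:tv}, the maps \(\psi_{i_k}^k\) show that \(\X_{i_k}\to\Y\).
Likewise, with \(k(i)\) as in \eqref{eq:diag}, the maps \(\psi_i^{k(i)}\)
show that \(\X_i\to\Y\) along \(\omega\).
\end{proof}

\begin{theorem}[Gromov's compactness for wpmGH convergence]\label{thm:cpt}
Let \((\X_i)\) be a sequence of spaces. Every subsequence of \((\X_i)\) has a
wpmGH-convergent subsequence if and only if \eqref{B} and \eqref{T} hold.
\end{theorem}
\begin{proof}
\step{Sufficiency}
Every subsequence satisfies \(({\rm B}_\omega)\) and \(({\rm T}_\omega)\), so
Theorem \ref{thm:UL} applies to it.

\step{Necessity}
Fix \(R,r,\eps>0\). Let \(M_i\) be the least number of open balls of radius
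\(r\) that cover \(\bar B(p_i,R)\) up to a set of \(\mm_i\)-measure at most
\(\eps\). It is finite, because \(X_i\) is separable and the ball has finite
measure. We have to bound the numbers \(M_i+\mm_i(\bar B(p_i,R))\). If they
were unbounded, they would tend to infinity along a wpmGH-convergent
subsequence. So it suffices to bound them when \(\X_i\to\X\), say by means of
maps \(\psi_i\).

Put \(D\coloneqq\bar B(p,R+1)\). Choose open balls \(U_1,\dots,U_M\subset X\)
of radius \(r/4\) such that the closed set
\(C\coloneqq D\setminus\bigcup_nU_n\) has \(\mm(C)<\eps\). Let \(i\) be so
large that \(R_i>R\) and \(\eps_i<\min\{1,r/2\}\). By a), the map \(\psi_i\)
sends \(\tilde X_i\cap\bar B(p_i,R)\) into \(D\), and each set
\(\tilde X_i\cap\psi_i^{-1}(U_n)\) lies in an open ball \(V_i^n\) of radius
\(r\). By b),
\[
\mm_i\big(\bar B(p_i,R)\big)\le\eps_i+(\psi_i)_*\mm_i(D),\qquad
\mm_i\Big(\bar B(p_i,R)\setminus\bigcup_{n=1}^MV_i^n\Big)
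\le\eps_i+(\psi_i)_*\mm_i(C).
\]
In view of \eqref{eq:usc}, for all large \(i\) we have
\(\mm_i(\bar B(p_i,R))\le\mm(D)+1\) and \(M_i\le M\).
\end{proof}

\begin{remark}\label{rmk:conv}{\rm
We comment on three conventions.
\begin{itemize}
\item[i)] We adjoin \(p_\omega\) to the support only to obtain a pointed
space, since it need not belong to \(\spt\mm_\omega\).
\item[ii)] The proof of Theorem \ref{thm:UL} does not use that each single
\(\mm_i\) is finite on all bounded sets.
\item[iii)] Theorem \ref{thm:cpt} remains true if the maps \(\psi_i\) are
required to be defined on all of \(X_i\) and the whole of \(\mm_i\) is pushed
forward. The proof of necessity is unchanged. For sufficiency, attach to
\(Y\) at \(p_\omega\) a half-line of measure zero, and let \(\psi_i^k\) send
\(X_i\setminus B(p_i,k)\) to the point of the half-line at distance \(k\)
from \(p_\omega\).\fr
\end{itemize}
}\end{remark}

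\part{Comparison with other limits}

\section{Relation between wpmGH limits and ultralimits}

\begin{theorem}\label{thm:id}
Suppose that \(\X_i\to\X\) in the wpmGH sense along \(\omega\), as is the
case if the sequence converges in the wpmGH or pmGH sense. Then
\(({\rm B}_\omega)\) and \(({\rm T}_\omega)\) hold, and there is an isometric
embedding \(\iota\) of \(S\coloneqq\{p\}\cup\spt\mm\) into \(X_\omega\) with
\(\iota(p)=p_\omega\) and \(\iota_*\mm=\mm_\omega\). In particular,
\(\mm_\omega\) is concentrated on \(\spt\mm_\omega=\iota(\spt\mm)\).
\end{theorem}
\begin{proof}
Let \(\psi_i\) be the maps realising the convergence.

\step{Step 1: The embedding}
A ball centred at \(y\in\spt\mm\) has positive measure, so by c) it meets
\(\psi_i(\tilde X_i)^{\eps_i}\) for \(\omega\)-a.e.\ \(i\). Hence for every
\(y\in S\) there are \(y_i\in\tilde X_i\) with
\(\lim_{i\to\omega}\psi_i(y_i)=y\); for \(y=p\) we take \(p_i\). By a),
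\begin{equation}\label{eq:lift}
\lim_{i\to\omega}\,\sup_{x\in\tilde X_i}
\big|d_i(x,y_i)-d(\psi_i(x),y)\big|=0.
\end{equation}
Therefore \(\iota(y)\coloneqq\pi((y_i))\) does not depend on the choice of
\((y_i)\), and \(\iota\) is isometric.

\step{Step 2: Finite unions of balls}
Given a finite non-empty set \(F\subset S\), let
\(F_i\coloneqq\{y_i:y\in F\}\) and
\[
u(r)\coloneqq\mm(F^r),\qquad
v(r)\coloneqq\lim_{i\to\omega}\mm_i(F_i^r),\qquad
w(r)\coloneqq\mm_\omega\big(\iota(F)^r\big).
\]
Fix \(0<r<a<b<s\). Choose a continuous \(f\colon X\to[0,1]\) which equals
\(1\) on \(F^a\) and \(0\) outside \(F^b\). By \eqref{eq:lift} and b), for
\(\omega\)-a.e.\ \(i\) we have
\[
\mm_i(F_i^r)-\eps_i\le\int f\circ\psi_i\,\d\mm_i\le\mm_i(F_i^s)+\eps_i.
\]
Thus \(v(r)\le u(s)\) and \(u(r)\le v(s)\). Also,
\(w(r)\le v(r)\le w(s)\) by \eqref{eq:balls}. Since \(r<s\) are arbitrary and
\(u\), \(w\) are left-continuous, it follows that \(u=w\). For \(F=\{p\}\),
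the inequality \(v(r)\le u(s)\) gives \(({\rm B}_\omega)\).

\step{Step 3: The measures agree}
Let \(E\subset S\) be closed, bounded and non-empty. Letting \(F\) increase
to a dense subset of \(E\), we get \(\mm(E^r)=\mm_\omega(\iota(E)^r)<\infty\).
The set \(\iota(E)\) is complete, hence closed, so letting \(r\searrow0\)
gives \(\mm(E)=\mm_\omega(\iota(E))\). Therefore \(\iota_*\mm\) and
\(\mm_\omega\) agree on the Borel subsets of \(\iota(S)\). They also give the
same finite mass to each ball \(B(p_\omega,r)\), by Step 2. So
\(\mm_\omega\) vanishes outside \(\iota(S)\), and \(\iota_*\mm=\mm_\omega\).

Finally, given \(R,r,\eps>0\), choose a finite non-empty \(F\subset S\) such
that \(B(p_\omega,R+1)\setminus\iota(F)^r\) has measure at most \(\eps\). By
\eqref{eq:balls}, the preimage of this set contains
\([\bar B(p_i,R)\setminus F_i^r]\). This proves \(({\rm T}_\omega)\).
\end{proof}

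\begin{remark}{\rm
In the pmGH case we may take \(y_i=\phi_i(y)\), where \(\phi_i\) is a
quasi-inverse of \(\psi_i\). Thus \(\iota\) is the restriction to \(S\) of
the map \(\phi_\infty\) in \cite[Theorem 9.4]{PS}.
\fr}\end{remark}

\section{Equivalence with pointed measured Gromov convergence}

Following \cite{GMS}, we say that \(\X_i\to\X\) in the \emph{pointed measured
Gromov (pmG) sense} if all these spaces can be embedded isometrically in one
complete separable metric space \((Z,d)\), in such a way that \(p_i\to p\)
and \(\mm_i\rightharpoonup\mm\). The gluing in the next proof is the one used
in \cite{GMS,PS}. The converse implication, which \cite{PS} deduces from
compactness, is obtained directly.

\begin{theorem}\label{thm:pmG}
A sequence of spaces converges to \(\X\) in the wpmGH sense if and only if it
converges to \(\X\) in the pmG sense.
\end{theorem}
\begin{proof}
\step{Step 1: A comparison}
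Suppose that \eqref{B} holds and that all the spaces lie in \(Z\). Let
\(\psi_i\) be weak \((R_i,\eps_i)\)-approximations, with \(R_i\to\infty\) and
\(\eps_i\to0\), such that
\begin{equation}\label{eq:near}
d(x,\psi_i(x))\le\eps_i\quad\text{for every }x\in\tilde X_i.
\end{equation}
If \(f\) is \(L\)-Lipschitz on \(Z\) and vanishes outside \(B(p,R)\), then for
large \(i\)
\[
\Big|\int f\,\d\mm_i-\int f\circ\psi_i\,\d\mm_i\Big|
\le L\eps_i\,\mm_i\big(B(p_i,R+1)\big)+2\eps_i\sup|f|\ \longrightarrow\ 0.
\]
Every non-negative function in \(C_{bbs}(Z)\) is a monotone limit of Lipschitz
functions with bounded support, both from below and from above. Also, every
function in \(C_{bbs}(X)\) extends to one in \(C_{bbs}(Z)\). Hence
\(\mm_i\rightharpoonup\mm\) in \(Z\) if and only if
\((\psi_i)_*\mm_i\rightharpoonup\mm\) in \(X\).

\step{Step 2: From wpmGH to pmG}
Condition \eqref{B} holds by Theorem \ref{thm:cpt}. For \(x\in X_i\) and
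\(y\in X\), set
\[
d(x,y)\coloneqq\inf_{a\in\tilde X_i}
\big(d_i(x,a)+\eps_i+d(\psi_i(a),y)\big).
\]
By a), this extends the two given distances to a distance on
\(X_i\sqcup X\). Glue these spaces along \(X\), and let \(Z\) be the
completion. Then \eqref{eq:near} holds. So \(p_i\to p\), and
\(\mm_i\rightharpoonup\mm\) by Step 1.

\step{Step 3: From pmG to wpmGH}
Condition \eqref{B} holds by \eqref{eq:usc}. Fix \(k\) and put
\(r\coloneqq4^{-k}\). Choose a finite set \(F\) with
\(p\in F\subset\{p\}\cup\spt\mm\) and
\(\mm(\bar B(p,k+1)\setminus F^r)<r\), where balls and neighbourhoods are
taken in \(Z\). For all large \(i\), the following hold: \(d(p_i,p)<r\);
\(\mm_i(B(p_i,k)\setminus F^r)<r\), by \eqref{eq:usc}; and \(X_i\) meets each
ball \(B(y,r)\) with \(y\in F\).

Put \(\tilde X_i\coloneqq X_i\cap B(p_i,k)\cap F^r\). Let \(\psi_i\) send
\(p_i\) to \(p\), and every other point of \(X_i\cap B(p_i,k)\) to the first
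nearest point of \(F\). Then \(d(x,\psi_i(x))<r\) on \(\tilde X_i\). Every
point of \(B(p,k-3r)\cap F^r\) is at distance less than \(2r\) from
\(\tilde X_i\), and so lies in \(\psi_i(\tilde X_i)^{3r}\). Thus \(\psi_i\)
is a weak \((k,3r)\)-approximation satisfying \eqref{eq:near}. Let \(k\)
increase to infinity sufficiently slowly with \(i\), and apply Step 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
{\sc R.~M. Anderson and S.~Rashid}, {\em A nonstandard characterization of
weak convergence}, Proc. Amer. Math. Soc., 69 (1978), pp.~327--332.

\bibitem{Bate}
{\sc D.~Bate}, {\em Characterising rectifiable metric spaces using tangent
spaces}, Invent. Math., 230 (2022), pp.~995--1070.

\bibitem{CPS}
{\sc M.~Cakovi\'c, E.~Pasqualetto, and T.~Schultz}, {\em Convergence of metric
measure spaces via embeddings in the Urysohn universal space}, 2026.
Preprint, arXiv:2609.24207.

\bibitem{CKT}
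{\sc C.~T. Conley, A.~S. Kechris, and R.~D. Tucker-Drob}, {\em Ultraproducts
of measure preserving actions and graph combinatorics}, Ergodic Theory Dynam.
Systems, 33 (2013), pp.~334--374.

\bibitem{Elek}
{\sc G.~Elek}, {\em Samplings and observables. Invariants of metric measure
spaces}, 2012. Preprint, arXiv:1205.6936.

\bibitem{GMS}
{\sc N.~Gigli, A.~Mondino, and G.~Savar\'e}, {\em Convergence of pointed
non-compact metric measure spaces and stability of Ricci curvature bounds and
heat flows}, Proc. Lond. Math. Soc. (3), 111 (2015), pp.~1071--1129.

\bibitem{GPW}
{\sc A.~Greven, P.~Pfaffelhuber, and A.~Winter}, {\em Convergence in
distribution of random metric measure spaces (\(\Lambda\)-coalescent measure
trees)}, Probab. Theory Related Fields, 145 (2009), pp.~285--322.

\bibitem{Gromov81}
{\sc M.~Gromov}, {\em Groups of polynomial growth and expanding maps}, Publ.
Math. Inst. Hautes \'Etudes Sci., 53 (1981), pp.~53--78.

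\bibitem{Gromov07}
{\sc M.~Gromov}, {\em Metric structures for Riemannian and non-Riemannian
spaces}, Birkh\"auser, Boston, 2007.

\bibitem{Loeb75}
{\sc P.~A. Loeb}, {\em Conversion from nonstandard to standard measure spaces
and applications in probability theory}, Trans. Amer. Math. Soc., 211 (1975),
pp.~113--122.

\bibitem{Loeb79}
{\sc P.~A. Loeb}, {\em Weak limits of measures and the standard part map},
Proc. Amer. Math. Soc., 77 (1979), pp.~128--135.

\bibitem{PS}
{\sc E.~Pasqualetto and T.~Schultz}, {\em Ultralimits of pointed metric
measure spaces}, 2021. Preprint, arXiv:2102.11365.

\bibitem{Shioya}
{\sc T.~Shioya}, {\em Metric measure geometry}, vol.~25 of IRMA Lectures in
Mathematics and Theoretical Physics, EMS, Z\"urich, 2016.

\bibitem{Warren}
{\sc A.~Warren}, {\em Ultralimits of Wasserstein spaces and metric measure
spaces with Ricci curvature bounded from below}, 2023. Preprint,
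arXiv:2303.04294.

\end{thebibliography}
\end{document}
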